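\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\D{\mathbb{D}}
\def\T{\mathcal{T}}
\def\Real{\mathcal{R}}
\def\Lifts{\mathcal{L}}
\def\define#1{\textbf{#1}}
\DeclareMathOperator{\Ax}{Ax}
\newcommand{\inv}{^{-1}}

\title{Realization Spaces of Closed Geodesics Are Universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The realization space of a curve drawn on a closed oriented surface of genus $g\ge2$ is the set of hyperbolic metrics in which the drawing is isotopic to a closed geodesic. We prove that these subsets of Teichm\"uller space are universal on every fixed surface: up to scaling and an arbitrarily small deformation, every bounded smooth domain of $\R^{6g-6}$ is the realization space of a single closed curve. In contrast with Mn\"ev's theorem on line arrangements, no extra dimensions are needed. Already in genus two, a realization space can have any finitely presented fundamental group, and it is undecidable whether it is simply connected.

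Emptiness is easier. For an input of complexity $n$ we decide in $n^{O(g)}$ time whether a drawing is realizable, and we list all the realizable drawings of a homotopy class within the same bound. The decision problem is $\exists\R$-complete when $g$ is part of the input. This answers a question of Despr\'e and Lazarus.
\end{abstract}

\tableofcontents

\section{Introduction}
Let $S$ be a closed oriented surface of genus $g\ge 2$. A closed curve on $S$ is \define{generic} if it is immersed and its multiple points are transverse double points. Two generic curves have the same \define{configuration} if an ambient isotopy takes one to the other. Let $\T$ be the Teichm\"uller space of hyperbolic metrics on $S$ up to isotopy. We put $d=6g-6$ and identify $\T$ with $\R^d$ through Fenchel--Nielsen coordinates, taking logarithms of the lengths. The \define{realization space} of a generic curve $c$ is
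\[
\Real(c)=\{X\in\T \mid \text{the $X$-geodesic homotopic to $c$ has the configuration of $c$}\}.
\]
A configuration is \define{hyperbolic} if its realization space is not empty.

A hyperbolic configuration has the least possible number of crossings in its homotopy class. Minimally crossing curves can be computed by purely combinatorial means, as shown by Despr\'e and Lazarus~\cite{DL}, but not all of them are hyperbolic~\cite{HS}. Despr\'e and Lazarus end their paper by asking for an algorithm that constructs or detects the hyperbolic ones. Behind this question lies a more basic one: what constraints can the mere drawing of a geodesic put on the metric? Our main result is that, topologically, it can put any constraint at all.

\begin{thm}\label{th:universality}
Let $D\subset\R^d$ be a nonempty compact domain with smooth boundary, not necessarily connected, and let $\varepsilon_0>0$. There are a generic closed curve $c$ on $S$, a point $X_1\in\T$, an integer $N$, and a homeomorphism $H$ of $\R^d$ moving no point by more than $\varepsilon_0$, such that
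\[
\Real(c)=X_1+\tfrac1N\,H(\operatorname{int}D).
\]
The point $X_1$ can be taken in any prescribed nonempty open set, and $N$ can be taken arbitrarily large.
\end{thm}

The surface is fixed in this statement and only the curve varies. In particular, realization spaces have none of the convexity properties enjoyed by length functions.

\begin{cor}\label{cor:homotopy}
Every finite simplicial complex of dimension at most $3g-4$ is homotopy equivalent to the realization space of a curve on $S$. No algorithm decides, given a generic curve on $S$, whether its realization space is simply connected.
\end{cor}

Nevertheless, on a fixed surface the question of Despr\'e and Lazarus has a polynomial time solution. A generic curve is given to our algorithms as a closed walk on a combinatorial surface that uses each edge at most once and each vertex at most twice, crossing itself at the repeated vertices.

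\begin{thm}\label{th:algorithm}
Given a generic curve on an oriented combinatorial surface of genus $g\ge2$ and complexity $n$, we can decide in $n^{O(g)}$ time whether its configuration is hyperbolic. Given any closed walk of length at most $n$, we can list in $n^{O(g)}$ time all the hyperbolic configurations of its homotopy class, with a realizing metric for each. When $g$ is part of the input, the decision problem is $\exists\R$-complete.
\end{thm}

Theorem~\ref{th:algorithm} follows rather directly from known results in real algebraic geometry and on pseudolines, and most of the paper is devoted to Theorem~\ref{th:universality}. Two of its ingredients may have other uses. Linear combinations of length functions have arbitrary Taylor polynomials at every point of $\T$ (Lemma~\ref{lem:jets}). Moreover, any finite list of length functions can be approximated using closed geodesics whose union has no triple point (Proposition~\ref{prop:skeleton}).

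Earlier work is discussed in the next section, and Section~\ref{sec:strategy} gives the idea of the construction. After the preliminaries of Section~\ref{sec:framework}, the two ingredients are proved in Sections~\ref{sec:jets} and~\ref{sec:skeleton}. The curve is built and analyzed in Section~\ref{sec:curve}. Theorem~\ref{th:universality} is proved in Section~\ref{sec:proof}, and Theorem~\ref{th:algorithm} and Corollary~\ref{cor:homotopy} in Section~\ref{sec:algorithms}.

\section{Historical notes}
The minimal \emph{number} of crossings of a curve is now well understood from the algorithmic point of view. Despr\'e and Lazarus~\cite{DL} compute it in quadratic time and find a minimally crossing representative in quartic time. Chang and de Mesmay~\cite{CdM} treat collections of curves in polynomial time, and Dubois~\cite{Dub} does so in time quasi-linear in their length. These algorithms make no claim that the configuration they return is hyperbolic.

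Configurations were studied by Hass and Scott~\cite{HS}. They proved that a primitive homotopy class has finitely many minimally crossing configurations. They exhibited some that are not hyperbolic, as well as a class with two different hyperbolic configurations. Agol observed that one of their examples is excluded by the Gauss--Bonnet formula, an argument that Phillips~\cite{Phi} extended to infinite families. By contrast, every minimally crossing configuration is that of shortest geodesics in some Riemannian metric~\cite{NC}. We are not aware of earlier results on the possible topology of $\Real(c)$. For comparison, the locus of $\T$ where two simple closed geodesics have equal lengths is a connected submanifold~\cite{MP}.

The model for Theorem~\ref{th:universality} is the theorem of Mn\"ev~\cite{Mn} on realization spaces of line arrangements, which has analogues for polytopes~\cite{RG} and linkages~\cite{KM}. In these results each arithmetic operation is encoded by new geometric objects, so that the number of parameters grows with the set to be represented. This method is not available on a fixed surface, where there are only $d$ parameters and $\Real(c)$ is an open subset of $\R^d$. It does apply when the genus may grow, and the hardness part of Theorem~\ref{th:algorithm} is a reduction from the stretchability of pseudolines~\cite{Mn,Sho}. Erickson~\cite{Eri} similarly joined pseudolines into one closed curve for a problem on planar polygons. The use of the Klein model to transfer stretchability to the hyperbolic plane appears in~\cite{BBDJ}.

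\section{Our strategy for prescribing a realization space}\label{sec:strategy}
Two hyperbolic lines that cross at a very small angle stay close to each other along a long segment, and their crossing is roughly the midpoint of this segment. Suppose that two strands of a closed geodesic travel together, winding $n_1$ times around a closed geodesic $\gamma_1$, then $n_2$ times around $\gamma_2$, and so on, before they separate. If they cross, the position of the crossing is governed by an integer combination $\sum\pm n_j\ell_{\gamma_j}(X)$ of length functions. A drawing places this crossing between two given transverse strands, and so confines the combination to a bounded interval. We show that such a combination, seen at a small scale, can approximate any polynomial. One crossing thus imposes one polynomial inequality.

The curve is very long, and all its other crossings impose conditions too. We make these conditions harmless by keeping the curve close to a fixed system of geodesics without triple points, called a skeleton. Triple points cannot always be removed by perturbing the metric: in genus two, every nonseparating simple geodesic passes through two of the six Weierstrass points. We therefore choose the skeleton at random.

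So far the analysis is local. To exclude distant metrics we add a few more crossings of the same kind, and we estimate their positions uniformly over $\T$.

\section{Geometric framework}\label{sec:framework}
\subsection{Lines and triangles}
Let $\Gamma=\pi_1(S)$. Each $X\in\T$ gives an action of $\Gamma$ on the hyperbolic plane $\D$, which we normalize so that it depends analytically on $X$. We fix a point $o\in\D$. The circles at infinity of all these actions are equivariantly homeomorphic, and we identify them. A \define{line} is a pair of distinct points of this circle, and each metric draws it as a geodesic. Two lines \define{cross} if their endpoints alternate, which does not depend on $X$.

An element $h\neq1$ has repelling and attracting fixed points $h^-$ and $h^+$, an oriented axis $\Ax(h)=(h^-,h^+)$, and a translation length $\ell_h(X)$. Two elements with a common fixed point are powers of a common element. No element exchanges two points of the circle, so no $h\ne1$ is conjugate to its inverse.

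A \define{triangle} is a triple of pairwise crossing lines. Its \define{orientation} in a given drawing is the order in which the first line meets the other two. It is undefined if the lines are concurrent, and otherwise it also determines the orders along the other two lines. The lifts of a primitive, minimally crossing generic curve are simple, and two of them meet once if their endpoints alternate and are disjoint otherwise. So their triangles have orientations too.

\begin{lem}[{Hass and Scott~\cite[Claim 2]{HS}}]\label{lem:triangles}
Two homotopic, primitive, minimally crossing generic curves have the same configuration if and only if every triangle of lifts has the same orientation for both.
\end{lem}

Let $p_1,\dots,p_6$ be the endpoints of a triangle in cyclic order. Using their positions for the metric $X$, put
\[
\sigma(X)=\log\frac{|p_1-p_2|\,|p_3-p_4|\,|p_5-p_6|}{|p_2-p_3|\,|p_4-p_5|\,|p_6-p_1|}.
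\]
This quantity is M\"obius invariant. In the upper half-plane with $p_1=\infty$ and $p_4=0$, it has the sign of $|p_3p_6|-|p_2p_5|$. A line $(p,q)$ with $pq<0$ meets $(0,\infty)$ at height $\sqrt{|pq|}$. Hence $\sigma$ vanishes exactly when the three lines are concurrent, and its sign gives the orientation.

\subsection{Measuring all the metrics in one plane}\label{subsec:liouville}
We fix $\varphi\in\Gamma$ whose closed geodesic cuts $S$ into disks, and put $\|X\|=\ell_\varphi(X)$. The Euclidean distance in $\T=\R^d$ is written $|X-Y|$. We use three standard facts.
\begin{enumerate}
\item[(F1)] At every point of $\T$, some $d$ length functions are local coordinates~\cite{Wol}.
\item[(F2)] The map $X\mapsto(\ell_h(X)/\|X\|)_{h\neq1}$ is a topological embedding of $\T$ for the product topology~\cite{FLP,Bon}.
\item[(F3)] Every point of $\T$ has a complex neighborhood on which all the $\ell_h$ extend to holomorphic functions with positive real part. Indeed, nearby representations in $\mathrm{PSL}_2(\mathbb C)$ are quasi-Fuchsian~\cite{Mar}.
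\end{enumerate}

We also fix a \define{base metric} $X_0$ for which $\Gamma$ acts by matrices with entries in a number field. Such metrics are dense, because algebraic points are dense in a real algebraic set defined over $\mathbb Q$.

The \define{Liouville measure} $\mu_X$ is a $\Gamma$-invariant measure on unoriented lines~\cite{Bon}. For disjoint arcs $[p,q]$ and $[p',q']$, with $p,q,p',q'$ in cyclic order and placed according to $X$, it is given by
\[
\mu_X([p,q]\times[p',q'])=\log\frac{|p-p'|\,|q-q'|}{|p-q'|\,|q-p'|}.
\]
In the metric $X$, the measure of the lines meeting a segment is the length of that segment. For a triangle as above, let $I_k=[p_k,p_{k+1}]$ and $\mu_{jk}=\mu_X(I_j\times I_k)$. Expanding the logarithms gives
\begin{equation}\label{eq:sigma}
\sigma(X)=\mu_{13}+\mu_{35}+\mu_{51}-\mu_{24}-\mu_{46}-\mu_{62}.
\end{equation}

Now draw all the lines in the base metric. For $x,y\in\D$, let $\delta_X(x,y)$ be the $\mu_X$-measure of the lines that meet the segment $[x,y]$. This is a $\Gamma$-invariant pseudo-distance. It is additive along the geodesics of the base metric, since the lines through a point have measure zero by Fubini's theorem. If $x\in\Ax(h)$ then $\delta_X(x,hx)=\ell_h(X)$, both sides being the measure of a fundamental domain for $h$ in the set of lines crossing $\Ax(h)$.

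A line meeting a ball of radius $R$ crosses a lift of $\varphi$ within a bounded distance of this ball. Therefore
\begin{equation}\label{eq:ball}
\mu_X(\text{lines meeting a ball of radius }R)=O_R(\|X\|),
\end{equation}
uniformly over all balls and all $X\in\T$. In particular $\ell_h(X)=O_h(\|X\|)$, and
\begin{equation}\label{eq:power}
\delta_X(o,h^no)=n\,\ell_h(X)+O_h(\|X\|)\qquad(n\ge0).
\end{equation}
Likewise, if $x_0,\dots,x_k$ lie within distance $R$ of a line and project on it in this order, then
\begin{equation}\label{eq:additive}
\delta_X(x_0,x_k)=\sum_{j=1}^k\delta_X(x_{j-1},x_j)+O_R(k\|X\|).
\end{equation}

\section{Jets of length functions}\label{sec:jets}
The \define{$r$-jet} of a function at a point is its Taylor polynomial of order $r$, constant term included.

\begin{lem}\label{lem:jets}
For every $Y\in\T$ and every $r$, the $r$-jets at $Y$ of the length functions span the space of all $r$-jets.
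\end{lem}
\begin{proof}
Let $\Phi$ be a linear form on $r$-jets that vanishes on every length function. We show that $\Phi=0$. By (F1), choose $h_1,\dots,h_d$ whose lengths $\ell_1,\dots,\ell_d$ are local coordinates at $Y$. No two of them commute. Choose $h_0$, of length $\ell_0$, that commutes with neither $h_1$ nor $h_d$.

Consider $w=h_0^{n_0}\cdots h_d^{n_d}$ and put $t_j=e^{-n_j\ell_j}$. In the eigenbases of the $h_j$, the matrix of $w$ is $e^{\sum n_j\ell_j/2}$ times
\[
M(X,t)=\begin{pmatrix}1&0\\0&t_0\end{pmatrix}B_0\begin{pmatrix}1&0\\0&t_1\end{pmatrix}B_1\cdots\begin{pmatrix}1&0\\0&t_d\end{pmatrix}B_d .
\]
The changes of basis $B_j$ are analytic in $X$. They have no zero entry, because cyclically consecutive $h_j$ have no common fixed point. Thus $M(Y,0)$ has rank one and nonzero trace, and the dominant eigenvalue $\chi(X,t)$ of $M$ is analytic near $(Y,0)$. Write $\log|\chi|=\sum_k c_k(X)t^k$, where $k$ ranges over multi-indices. When all the $n_j$ are large, $\ell_w=\sum n_j\ell_j+2\log|\chi|$. Applying $\Phi$ gives
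\[
0=\sum_k p_k(n)\,e^{-\sum_j k_jn_j\ell_j(Y)},\qquad\text{where}\quad
p_k(n)=\Phi\bigl(c_k\,e^{-\sum_jk_jn_jy_j}\bigr)
\]
and $y_j=\ell_j-\ell_j(Y)$. Each $p_k$ is a polynomial of degree at most $r$ in $n$, and its coefficients grow at most exponentially with $|k|$. It follows that every $p_k$ is zero. Indeed, with one variable the first nonzero term would dominate as $n\to\infty$, and the general case follows by treating the variables one at a time.

Take $k=(0,1,\dots,1)$. The vanishing of $p_k$ means that $\Phi$ kills $c_k$ times every monomial in $y_1,\dots,y_d$. So it suffices to prove that $c_k(Y)\neq0$. For $t_0=0$, the eigenvalue $\chi$ is the upper left entry of $M$. It has the form $a+bt_1+b't_d+a't_1t_d$, with coefficients depending on $t_2,\dots,t_{d-1}$, and
\[
\frac{\partial^2\log|\chi|}{\partial t_1\partial t_d}=\frac{aa'-bb'}{\chi^2}.
\]
The numerator is the product of the two entries in the first row of $B_0$, the two entries in the first column of $B_d$, and the determinant of the part of $M$ running from $B_1$ to $B_{d-1}$. It is thus a nonzero multiple of $t_2\cdots t_{d-1}$. Hence the coefficient of $t_1\cdots t_d$ in $\log|\chi|$ is not zero.
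\end{proof}

\section{Skeletons without triple points}\label{sec:skeleton}
In this section all lines are drawn in the base metric. A \define{skeleton} consists of finitely many cores and connectors. The \define{cores} are oriented primitive closed geodesics with distinct images. A \define{connector} from a core $\gamma$ to another core $\gamma'$ is the $\Gamma$-orbit of an oriented line such that
\begin{itemize}
\item it starts at the backward endpoint of a lift of $\gamma$ and lies to the right of that lift, and
\item it ends at the forward endpoint of a lift of $\gamma'$ and lies to the left of that lift.
\end{itemize}
The \define{leaves} are the lifts of the cores and the lines of the connectors. By the choice of sides, a lift of a core and all the leaves asymptotic to it are pairwise disjoint. A skeleton is \define{generic} if no three leaves pass through one point of $\D$.

\subsection{Adding a random leaf}
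A \define{Schottky pair} consists of $A,B\in\Gamma$ and four disjoint closed arcs $I_A^\pm,I_B^\pm$ such that each $Z\in\{A,B\}$ maps the complement of $I_Z^-$ into $I_Z^+$. We put $I^\pm=I_A^\pm\cup I_B^\pm$.

\begin{lem}\label{lem:random}
Let $\Lambda$ be a generic skeleton, let $(A,B)$ be a Schottky pair, and let $z=z_1\cdots z_N$ be a uniformly random word in $A$ and $B$. The following hold with probability tending to $1$ as $N\to\infty$.
\begin{enumerate}
\item If $\Lambda$ has no connector, then $\Ax(z)$ is not a leaf, and $\Lambda$ remains generic when we add the core covered by $\Ax(z)$.
\item Let $h,h'$ represent distinct cores, with $I^+$ strictly to the right of $\Ax(h)$ and $I^-$ strictly to the left of $\Ax(h')$. Then $(h^-,zh'^+)$ defines a connector, and $\Lambda$ remains generic when we add it.
\end{enumerate}
\end{lem}
\begin{proof}
Let $C$ be the new line, $\Ax(z)$ or $(h^-,zh'^+)$. In case~1, distinct words have distinct attracting points and their axes all meet a fixed ball, so $C$ is an old leaf for only $O(1)$ words. In case~2, we have $zh'^+\in I^+$ and $z\inv h^-\in I^-$, so $C$ lies on the required sides.

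\paragraph{Naming the leaves.}
Put $w_k=z_1\cdots z_k$ for $0\le k\le N$. In case~2, also put $w_k=h^k$ for $k<0$ and $w_k=zh'^{\,k-N}$ for $k>N$. The endpoints of $C_k=w_k\inv C$ stay a definite distance apart, independently of $k$, $z$ and $N$. So the points $w_ko$ follow $C$ at bounded distance and with bounded steps, along one period in case~1 and from end to end in case~2.

Fix a ball whose translates cover $\D$. Every translate of $C$ meeting it has the form $fC_k$, with $f$ in a fixed finite set. We call the pair $(f,k)$ a \emph{name} of this leaf, and the distance from $k$ to $[0,N]$ its \emph{depth}. Leaves of old connectors are named in the same way, with $z$ replaced by a fixed element. The finitely many relevant lifts of old cores are their own names and have depth $0$. A leaf of depth $k>0$ is asymptotic to one of these lifts and is $O(e^{-\kappa k})$-close to it, for some $\kappa>0$.

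We work in the Klein model. The homogeneous coordinates of the line $(\xi,\eta)$ are bilinear in those of $\xi$ and $\eta$, and for $\xi=\eta$ they describe the tangent to the circle. Three lines are concurrent in the projective plane if and only if their determinant vanishes.

\paragraph{Bounding the depth.}
We claim that for large $N$, if there is a triple point, then there is one formed by named leaves of depth at most $N^4$. Take three leaves through a point $p$ of the ball. For some $j\in\{1,2,3,4\}$, none of their depths lies in $(N^j,N^{j+1}]$. Replace each leaf of depth greater than $N^{j+1}$ by the lift of a core that it approaches. The three lines remain distinct, since otherwise two of the original leaves would be disjoint. They pass within $O(e^{-\kappa N^{j+1}})$ of $p$.

These lines have coordinates of height $e^{O(N^j)}$ in a fixed number field. Normalize the coordinate vectors to unit length. By Liouville's inequality, their determinant is zero or at least $e^{-O(N^j)}$ in absolute value, and their pairwise angles are at least $e^{-O(N^j)}$. So the determinant is zero, and the common point of the three lines is very close to $p$, hence in $\D$. This proves the claim.

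There remain $N^{O(1)}$ triples of names. As $\Lambda$ is generic, we need only consider those containing a new leaf. Fix one, and call $z$ \emph{bad} if the three leaves are distinct and pass through one point of $\D$. It suffices to show that $z$ is bad with probability $O(2^{-N/8})$.

\paragraph{A polynomial equation.}
There is a subword $v=z_{a+1}\cdots z_b$ of length at least $N/4$ such that no index of a new leaf of the triple lies strictly between $a$ and $b$. In case~1 we rotate $z$ so that $b=N$ and all these indices lie in $[0,a]$. Fix the letters outside $v$, and assume that some value of $v$ is bad. Let $\xi$ be the forward endpoint of $C_a$, and let $\eta$ be the backward endpoint of $C_b$.

In case~2, a new leaf of index at most $a$ is a fixed translate of $C_a$. Its backward endpoint is fixed, and its forward endpoint is a fixed translate of $\xi$. Symmetrically, a new leaf of index at least $b$ has a fixed forward endpoint and depends only on $\eta$. So the determinant of the triple is a polynomial $Q(\xi,\eta)$ of degree at most $3$ in each variable.

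We check that $Q$ is not identically zero, now letting $\xi$ and $\eta$ vary freely. Call the fixed endpoint of a new leaf its \emph{pivot}. The leaves cross pairwise for the bad value of $v$, so the pivots are distinct and are not endpoints of old leaves of the triple.
\begin{itemize}
\item If some variable occurs in exactly one leaf, start from the bad position and rotate this leaf about its pivot. It leaves the crossing point of the other two.
\item If one variable occurs in all three leaves, choose it so that each leaf becomes the tangent at its pivot. Three distinct tangents to a circle are not concurrent.
\item Otherwise one leaf is old, and the others are $(p,x)$ and $(fp,fx)$, where $f\in\Gamma$ and $p$ are fixed and $x$ varies. Take $x=fp$. We have $f^2p\ne p$, since $f$ does not exchange $p$ and $fp$. So these two lines meet only at $fp$, which is not on the old leaf.
\end{itemize}
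In case~1, every new leaf is a fixed translate of $C_a=(w_a\inv\eta,\xi)$, and we again get a polynomial $Q(\xi,\eta)$. Freezing $\eta$ at its bad value, the same three cases show that $Q\neq0$.

\paragraph{Counting.}
Let $M=\lfloor N/8\rfloor$. The first $M$ letters of $v$ place $\xi$ in one of $2^M$ disjoint arcs, and the last $M$ letters do the same for $\eta$. So $(\xi,\eta)$ falls in a uniformly random cell of a $2^M\times2^M$ grid. The zero set of $Q$ is a union of a bounded number of points and monotone arcs, so it meets $O(2^M)$ cells. The probability that $v$ is bad is thus $O(2^{-M})$.
\end{proof}

\subsection{Approximating length functions}
Fix $r\ge1$. A closed geodesic $\gamma$ \define{$\varepsilon$-approximates} $\alpha\in\Gamma$ if, for some $s>0$, the function $s\ell_\gamma-\ell_\alpha$ is bounded in absolute value by $\varepsilon\|X\|$ on all of $\T$ and has $C^r$-norm at most $\varepsilon$ on the unit ball about $X_0$.

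\begin{prop}\label{prop:skeleton}
Given $\varepsilon>0$ and a list of $m\ge2$ nontrivial elements of $\Gamma$, possibly with repetitions, there is a generic skeleton with cores $\gamma_1,\dots,\gamma_m$ such that $\gamma_j$ $\varepsilon$-approximates the $j$th element. It has exactly $m$ connectors, one from $\gamma_j$ to $\gamma_{j+1}$ for each $j\in\Z/m\Z$.
\end{prop}
\begin{proof}
Let $\alpha$ be in the list, and let $\alpha'$ be a conjugate of $\alpha$ that does not commute with it. For all large $k$, the elements $A=\alpha^k$ and $B=\alpha'^k$ form a Schottky pair with the same four arcs. For any word $z$ of length $N$ in $A$ and $B$, the points $z_1\cdots z_jo$ then follow $\Ax(z)$ in order, at a distance bounded independently of $k$. By~\eqref{eq:power} and~\eqref{eq:additive},
\[
\frac{\ell_z(X)}{kN}=\ell_\alpha(X)+O\Bigl(\frac{\|X\|}{k}\Bigr),
\]
uniformly in $z$ and $N$. By (F3) and Montel's theorem the left-hand sides form a normal family near each point of $\T$. So the convergence as $k\to\infty$ holds with all derivatives on compact sets. Thus, for $k$ large, the closed geodesic of every such $z$ $\varepsilon$-approximates $\alpha$.

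We add the cores one at a time by Lemma~\ref{lem:random}(1), and then the connectors by Lemma~\ref{lem:random}(2). The Schottky pairs needed for the connectors exist because axes are dense in the space of lines.
\end{proof}

\section{A curve running twice along a skeleton}\label{sec:curve}
\subsection{Blocks and twins}
Let $\Lambda$ be a skeleton as in Proposition~\ref{prop:skeleton}, and write $\ell_j$ for the length of $\gamma_j$. We assume that \textbf{the differentials of the $\ell_j$ span the cotangent space at $X_0$}. Choose $h_j,u_j\in\Gamma$, for $j\in\Z/m\Z$, such that $h_j$ represents $\gamma_j$ and
\[
C_j=(h_j^-,\,u_jh_{j+1}^+)
\]
is a leaf of the $j$th connector. Since the cores are distinct, $fC_j=f'C_{j'}$ implies $j=j'$ and $f=f'$, even as unoriented lines.

Choose \define{markers} $1=e_0<e_1<\dots<e_s=m+1$. For $0\le b<s$, the interval $[e_b,e_{b+1}]$ is the $b$th \define{block}. We split it into a \define{past} $[e_b,i_b]$ and a \define{future} $[i_b+1,e_{b+1}]$, both nonempty. The cores of a block other than its two markers are its \define{inner cores}.

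Let $n_1,\dots,n_m$ be large integers. For $1\le j\le m$ put $n_{j+m}=n_j+\nu_j$, where $\nu_j=\pm1$ if $j$ is a marker and $\nu_j=0$ otherwise. We read the indices of the $n_j$ modulo $2m$ and put $\nu_{j+m}=-\nu_j$. Our curve will be the primitive closed geodesic covered by the axis of
\[
W=h_1^{n_1}u_1\,h_2^{n_2}u_2\cdots h_{2m}^{n_{2m}}u_{2m}.
\]
Let $\Lifts$ be the set of translates of this axis. With each block we associate the function
\[
E_b=\sum_{j\text{ in the future}}n_j\ell_j-\sum_{j\text{ in the past}}n_j\ell_j .
\]

For $j\in\Z/2m\Z$, let $\xi_j$ be the attracting point of the cyclic permutation of $W$ that starts with the letter $u_j$ following $h_j^{n_j}$. Let $\eta_j$ be the repelling point of the one that starts with $h_j^{n_j}$. Then
\begin{equation}\label{eq:recurrence}
\xi_j=u_jh_{j+1}^{n_{j+1}}\xi_{j+1},\qquad \eta_{j+1}=u_j\inv h_j^{-n_j}\eta_j .
\end{equation}
The axes of the cyclic permutations of $W$ are the lines
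\[
L_{j,k}=(h_j^{-k}\eta_j,\;h_j^{n_j-k}\xi_j),\qquad 0\le k\le n_j .
\]
We put $K_j=L_{j,n_j}=u_jL_{j+1,0}$. The translates of the pairs $\{K_j,K_{j+m}\}$ are called \define{twins}. Since $K_j=u_jh_{j+1}^{n_{j+1}}K_{j+1}$, the pairs with $e_b\le j<e_{b+1}$ are translates of one another. So every pair of twins is a translate of $\{K_{i_b},K_{i_b+m}\}$ for some block $b$.

Put $\lambda_j=e^{\ell_j}$ and $t_j=\lambda_j^{-n_j}$. We regard $t=(t_1,\dots,t_m)$ as independent variables, with $t_{j+m}=t_j\lambda_j^{-\nu_j}$. A \define{unit} is a function of $(X,t)$ that is analytic and nonzero near $(X_0,0)$.

\begin{lem}\label{lem:twins}
The points $\xi_j$ and $\eta_j$ are analytic functions of $(X,t)$ near $(X_0,0)$, and $K_j=K_{j+m}=C_j$ for $t=0$. Consider a block $[e,e']$ with past $[e,i]$. In a coordinate, analytic in $(X,t)$, in which $K_i=(0,\infty)$, we have $K_{i+m}=(p,q)$ with
\[
p=\nu_e\cdot\mathrm{unit}\cdot t_e\cdots t_i,\qquad 1/q=\nu_{e'}\cdot\mathrm{unit}\cdot t_{i+1}\cdots t_{e'}.
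\]
The signs of these units do not depend on the choice of the signs $\nu_j$.
\end{lem}
\begin{proof}
Take a coordinate on the boundary of the upper half-plane, analytic in $X$, in which $h_j$ is the multiplication by $\lambda_j$. Let $x_j$ and $y_j$ be the values of $\xi_j$ and $\eta_j$ in this coordinate. Then~\eqref{eq:recurrence} reads
\[
x_j=M_j(t_{j+1}/x_{j+1}),\qquad y_{j+1}=\widetilde M_j(t_jy_j),
\]
for M\"obius maps $M_j,\widetilde M_j$ that are analytic in $X$ and depend only on $j$ modulo $m$. The sides of the connectors give $0<M_j(0)<\infty$ and $-\infty<\widetilde M_j(0)<0$. By the implicit function theorem this system has an analytic solution near $t=0$. Composing the equations around the cycle gives strongly contracting maps, so this solution does consist of the attracting and repelling points defined above. This proves the first statement.

Subtracting the equations for $j$ and $j+m$ gives
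\begin{align*}
x_j-x_{j+m}&=\mathrm{unit}\cdot t_{j+1}\bigl(1/x_{j+1}-\lambda_{j+1}^{-\nu_{j+1}}/x_{j+1+m}\bigr),\\
y_{j+1}-y_{j+1+m}&=\mathrm{unit}\cdot t_j\bigl(y_j-\lambda_j^{-\nu_j}y_{j+m}\bigr).
\end{align*}
When the exponent $\nu$ in a bracket is zero, the bracket is a unit times $x_{j+1}-x_{j+1+m}$ or $y_j-y_{j+m}$ respectively. When $\nu=\pm1$, the bracket is $\nu$ times a unit of fixed sign, because the two laps agree at $t=0$. We conclude by iterating from $i$ to the two markers, since $K_i=(u_i\eta_{i+1},\xi_i)$.
\end{proof}

The twins of a block cross if and only if $pq<0$, which is a condition on $\nu_e\nu_{e'}$. We choose the signs one after the other so that \textbf{the twins cross in every block, except possibly the last one}. A block whose twins cross is \define{active}.

\begin{lem}\label{lem:limits}
Let $X\to X_0$ and $\min_jn_j\to\infty$ along a sequence. Every sequence of lines of $\Lifts$ meeting a fixed compact subset of $\D$ has a subsequence that converges to a leaf of $\Lambda$. After passing to subsequences, we have in addition:
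\begin{enumerate}
\item a line converging to $fC_j$ is $fK_j$ or $fK_{j+m}$;
\item two crossing lines with the same limit are twins.
\end{enumerate}
\end{lem}
\begin{proof}
In the coordinate of the previous proof, $L_{j,k}=(\lambda_j^{-k}y_j,\ \lambda_j^{n_j-k}x_j)$, where $y_j$ has a negative limit and $x_j$ a positive one. So all the $L_{j,k}$ pass at bounded distance from $o$, and consecutive ones differ by some $h_j$ or $u_j$. As in Lemma~\ref{lem:random}, every line of $\Lifts$ meeting the compact set is thus $fL_{j,k}$, with $f$ in a fixed finite set. We may take $f$ and $j$ constant.

If $k$ or $n_j-k$ is constant along a subsequence, the line is a constant translate of $K_{j-1}$ or $K_j$, and it converges to the same translate of $C_{j-1}$ or $C_j$. Otherwise both tend to infinity and the limit is $f\Ax(h_j)$. This proves the convergence and Point~1. It also proves Point~2 when the limit belongs to a connector.

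Suppose that two crossing lines converge to $f\Ax(h_j)$. We can write them as $fL_{j,k}$ and $fL_{j',k'}$ with $j'\equiv j\pmod m$. Put $\bar k=n_j-k$ and $\bar k'=n_{j'}-k'$. Assume that $k\ne k'$ and $\bar k\neq\bar k'$. Since $|n_j-n_{j'}|\le1$, the differences $k-k'$ and $\bar k-\bar k'$ have opposite signs. Now $x_j/x_{j'}$ and $y_j/y_{j'}$ tend to $1$, so one line has both endpoints closer to $0$ than the corresponding endpoints of the other. The lines are then disjoint, a contradiction. Hence $k=k'$ or $\bar k=\bar k'$. As the lines are distinct we have $j'=j+m$, and they are twins.
\end{proof}

\subsection{The realization space near the base metric}
Consider an active block $b$ and put $i=i_b$. Some core crosses $\gamma_i$. Otherwise $\gamma_i$ would be simple, and twisting along it would preserve every $\ell_j$, against our assumption. Since $C_i$ spirals onto $\gamma_i$, it crosses a lift of a core. The skeleton is generic, so the only other leaves that come very close to this crossing point are asymptotic to that lift. They cross $C_i$ at points accumulating only at the crossing point.

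Take two consecutive such points, in the order of $C_i$, lying on the leaves $fC_j$ and $f'C_{j'}$. No leaf other than these two and $C_i$ meets the closed segment of $C_i$ between them. We call $fK_j$ and $fK_{j+m}$ the \define{entry fences} of the block, and $f'K_{j'}$ and $f'K_{j'+m}$ its \define{exit fences}.

By Lemmas~\ref{lem:twins} and~\ref{lem:limits}, there are a ball $U$ about $X_0$ and an integer $n_0$ such that the following hold whenever $X\in U$ and all the $n_j$ are at least $n_0$.
\begin{enumerate}
\item[(a)] Any three concurrent lines of $\Lifts$ contain a pair of twins.
\item[(b)] In each active block, the four fences cross $K_i$ and $K_{i+m}$ at angles bounded away from zero. Along $K_i$ the entry fences precede the exit fences by a distance bounded away from zero. No seventh line of $\Lifts$ meets the segment of $K_i$ spanned by the fences.
\item[(c)] For each fence $F$ of an active block $b$, twice the signed distance along $K_i$ from $F$ to the crossing of $K_i$ and $K_{i+m}$ equals
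\[
E_b(X)+\Psi_F(X,t),
\]
where $\Psi_F$ is analytic for $X\in U$ and $t$ small, and does not depend on the exponents.
\end{enumerate}
Indeed, a sequence of counterexamples to (a) would converge to three distinct concurrent leaves. A seventh line in (b) would converge to one of the three leaves meeting our segment of $C_i$, and would thus be one of the six lines. For (c), the twins cross at height $\sqrt{|pq|}$, while $F$ crosses $K_i$ at a height that is a unit.

We say that $X\in\T$ \define{satisfies} an active block if, in the metric $X$, the crossing of its twins comes strictly after both entry fences and strictly before both exit fences. This prescribes the orientations of four triangles. Let $\Omega$ be the set of $X\in U$ that satisfy all the active blocks.

\begin{prop}\label{prop:local}
Suppose that all the $n_j$ are at least $n_0$, and let $c$ be the primitive closed geodesic covered by $\Lifts$ in some metric of $\Omega$. Then $c$ is generic and $\Real(c)\cap U=\Omega$. Moreover, every $X\in\Real(c)$ satisfies all the active blocks.
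\end{prop}
\begin{proof}
We show that each triangle of $\Lifts$ has the same, well-defined, orientation throughout $\Omega$. If it contains no twins, this holds on the connected set $U$ by (a). Otherwise it is a translate of $(K_i,K_{i+m},L)$ for some active block. If $L$ is a fence, its orientation is prescribed on $\Omega$. If not, by (b) the crossing of $L$ and $K_i$ stays on one side of the segment spanned by the fences as $X$ varies in $U$. On $\Omega$ the twins cross inside this segment, so the orientation is again constant. All the statements now follow from Lemma~\ref{lem:triangles}.
\end{proof}

\subsection{An estimate over the whole Teichm\"uller space}
\begin{prop}\label{prop:global}
For $n_0$ large enough there is a constant $C$, independent of the exponents $n_j\ge n_0$, such that $|E_b(X)|\le C\|X\|$ for every $X\in\T$ that satisfies the active block $b$.
\end{prop}
\begin{proof}
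We draw all lines in the base metric, and write $[e,e']$ for the block and $[e,i]$ for its past. Let $F$ be a fence. Label the endpoints of the triangle $(K_i,K_{i+m},F)$ cyclically, so that $p_1,p_2$ are the forward endpoints of the twins and $p_4,p_5$ their backward endpoints. We claim that
\begin{equation}\label{eq:global}
\sigma(X)=-E_b(X)+O(\|X\|)\qquad\text{for all }X\in\T.
\end{equation}
This suffices: when $X$ satisfies the block, $\sigma$ has opposite signs for an entry fence and for an exit fence.

We use~\eqref{eq:sigma}. In each of $\mu_{13}$, $\mu_{51}$, $\mu_{24}$ and $\mu_{46}$, the two arcs stay a definite distance apart. These terms are therefore $O(\|X\|)$ by~\eqref{eq:ball}.

Consider $\mu_{62}$. Use the upper half-plane with $K_i=(0,\infty)$ and with $F$ crossing $K_i$ at the point $x$ of height $1$. After a reflection if necessary, the forward endpoint of $K_{i+m}$ is $-T<0$. We have $F=(-a,a')$, where $a$ and $a'$ are bounded above and below. Let $y$ be the point of $K_i$ of height $T$. Then $\mu_{62}$ measures the lines $(-v,v')$ with $a\le v\le T$ and $v'\ge a'$, whereas $\delta_X(x,y)$ measures those with $v,v'>0$ and $1\le\sqrt{vv'}\le T$. A line in just one of these two sets has $\min(v,v')=O(\tau)$ and $\tau=O(\max(v,v'))$, for $\tau=1$ or $\tau=T$. It thus passes at bounded distance from $x$ or from $y$. By~\eqref{eq:ball},
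\[
\mu_{62}=\delta_X(x,y)+O(\|X\|).
\]

Put $w=u_ih_{i+1}^{n_{i+1}}\cdots u_{e'-1}h_{e'}^{n_{e'}}$. The element $w\inv$ maps the endpoints of $K_i$ and the forward endpoint of $K_{i+m}$ to the points with coordinates $t_{e'}y_{e'}$, $x_{e'}$ and $\lambda_{e'}^{\nu_{e'}}x_{e'+m}$. These three points stay a definite distance apart. Since $y$ is the foot of the perpendicular to $K_i$ from the forward endpoint of $K_{i+m}$, it is at bounded distance from $wo$. Also $x$ is at bounded distance from $o$.

The images of $o$ under the prefixes of $w$ follow $K_i$ at bounded distance, and $w$ has a bounded number of factors $u_{j-1}h_j^{n_j}$, each of which moves forward along $K_i$. So~\eqref{eq:power} and~\eqref{eq:additive} give
\[
\mu_{62}=\sum_{i<j\le e'}n_j\ell_j(X)+O(\|X\|).
\]
The same argument in the backward direction gives $\mu_{35}=\sum_{e\le j\le i}n_j\ell_j(X)+O(\|X\|)$. This proves~\eqref{eq:global}.
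\end{proof}

\section{Proof of Theorem~\ref{th:universality}}\label{sec:proof}
We take the base metric $X_0$ in the prescribed open set.

\paragraph{The polynomial.}
Fix a tubular neighborhood $V\cong\partial D\times[-1,1]$ of $\partial D$ whose fibers are shorter than $\varepsilon_0$, and a ball $B$ of radius $R$ about the origin that contains $D\cup V$ in its interior. There is a polynomial $P$ that
\begin{itemize}
\item is positive on $D\setminus\operatorname{int}V$ and negative outside $D\cup\operatorname{int}V$,
\item has nonzero derivative along the fibers of $V$, and
\item tends to $-\infty$ at infinity.
\end{itemize}
This is classical. Take a smooth function with the first two properties, approximate it in the $C^1$-norm on $2B$ by a polynomial, and subtract $(2|x|/3R)^{2k}$ for a large $k$. Let $r$ be the degree of $P$.

\paragraph{The skeleton.}
By Lemma~\ref{lem:jets}, there are $\alpha_0=\varphi,\alpha_1,\dots,\alpha_q$ whose lengths have $r$-jets spanning all the $r$-jets at $X_0$. The map $\Theta^0=(\ell_{\alpha_k}/\ell_\varphi)_{1\le k\le q}$ is then an immersion at $X_0$. So there is a small ball $U_0$ about $X_0$ on which all the maps $C^1$-close to $\Theta^0$ are uniformly bi-Lipschitz. By (F2), we can enlarge the list so that $|\Theta^0(X)-\Theta^0(X_0)|$ is bounded away from zero outside $U_0$. We discard the $\alpha_k$, $k\ge1$, for which $\Theta^0_k$ is constant.

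We apply Proposition~\ref{prop:skeleton} to get a skeleton with $q+2$ blocks. The cores at the markers are arbitrary, and the inner cores are as follows.
\begin{itemize}
\item In block $0$, the past and the future each have $q+1$ inner cores, which $\varepsilon$-approximate $\alpha_0,\dots,\alpha_q$.
\item In block $k$, for $1\le k\le q$, the past has one inner core, which $\varepsilon$-approximates $\varphi$, and the future has one, which $\varepsilon$-approximates $\alpha_k$. We write $\ell_k^-$ and $\ell_k^+$ for their lengths, and put $\Theta_k=\ell_k^+/\ell_k^-$.
\item Block $q+1$ is built like block $q$. It is there only because the last block may be inactive.
\end{itemize}
Let $\Theta=(\Theta_1,\dots,\Theta_q)$. For $\varepsilon$ small enough there is $\kappa>0$ such that the following hold for all $Y$ near $X_0$.
\begin{enumerate}
\item[(i)] The $r$-jets at $Y$ of the lengths of the inner cores of block $0$ span all the $r$-jets. Moreover, some combination $\sum\pm a_j\ell_j$ of these lengths with all $a_j>0$ has zero $r$-jet at $Y$. Here and below, the sign is $+$ in the future and $-$ in the past.
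\item[(ii)] No $\Theta_k$ is constant, and for every $X\in\T$ we have $\ell_k^-(X)\ge\kappa\|X\|$ and
\[
|\Theta(X)-\Theta(Y)|\ge\kappa\min(1,|X-Y|).
\]
\end{enumerate}
For (i), start with the scaling factors of the approximations as coefficients. The resulting jet is $O(\varepsilon)$, and it can be cancelled by a relative change $O(\varepsilon)$ of the coefficients of the future. For (ii), up to constant factors in its coordinates, $\Theta$ is uniformly close to $\Theta^0$ on $\T$ and $C^1$-close to it on $U_0$.

By (i), Section~\ref{sec:curve} applies. It provides the signs, the fences, the ball $U$ and the integer $n_0$. We choose $X_1\in U$ close to $X_0$ so that in each block two inner cores have lengths with irrational ratio at $X_1$. This is possible because each block has two inner cores whose ratio of lengths is a nonconstant analytic function. From now on we use (i) and (ii) with $Y=X_1$, and we write
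\[
X=X_1+x/N .
\]
The symbol $o(1)$ denotes a function of $x$ that tends to $0$ in the $C^1$-norm on compact sets as $N\to\infty$.

\paragraph{The exponents.}
We put $n_j=n_0+1$ for the markers $j\le m$. The exponents of the inner cores will tend to infinity with $N$. The corresponding $t_j$ then tend to $0$ together with their derivatives. Hence $\Psi_F(X,t)=\psi_F+o(1)$, for a constant $\psi_F$ that does not depend on how these exponents are chosen.

For an active block $b$, let $\psi_b$ be the smaller of the constants of its two entry fences. By (b) and (c), there is $\omega>0$ such that $\psi_F\le\psi_b-\omega$ for every exit fence $F$ of every active block $b$. If the last block is inactive we put $\psi_{q+1}=0$. Define
\[
P_0(x)=\theta P(x),\qquad P_k(x)=\frac\omega2+\theta\,\ell_k^-(X_1)\,d\Theta_k(X_1)\,x\quad(1\le k\le q+1).
\]
We take $\theta>0$ so small that $P_0<\omega/2$ on $\R^d$, and that $\omega/4<P_k<3\omega/4$ on $B$ for $k\ge1$.

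Let $P_{0,k}$ be the homogeneous part of degree $k$ of $P_0$. By (i), there are real numbers $a_{j,k}$, indexed by the inner cores of block $0$, such that
\[
\sum_j\pm a_{j,k}\,\ell_j(X_1+y)=P_{0,k}(y)+O(|y|^{r+1}).
\]
Scale the $a_j$ of (i) so that $a_j>|a_{j,r}|$. We give the inner cores of block $0$ the real weights
\[
a_jN^r+\sum_{k=1}^ra_{j,k}N^k .
\]
In block $k\ge1$, we give the weight $\theta N$ to the inner core of the future, and the weight $\theta N\Theta_k(X_1)$ to that of the past. All the weights tend to $+\infty$. By Taylor's formula, in each block $b$ the signed and weighted sum of the inner lengths is $P_b(x)-P_b(0)+o(1)$.

Let $\eta>0$. We round each weight to an integer. The rounding and the markers add to $E_b$ a bounded constant plus $o(1)$. Two inner lengths of the block generate a dense subgroup of $\R$. So, changing their exponents by integers bounded in terms of $\eta$ but independently of $N$, we obtain exponents $n_j$ with
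\begin{equation}\label{eq:E}
E_b(X)+\psi_b=P_b(x)+\beta_b+o(1),
\end{equation}
where $\beta_b$ does not depend on $x$ and $|\beta_b|<\eta$. We fix $\eta<\omega/8$ such that $|P_0|>2\eta$ outside $\operatorname{int}V$.

\paragraph{Excluding distant metrics.}
The exponents differ from the weights by bounded amounts. So for $1\le k\le q$ and all $X\in\T$,
\[
E_k(X)=\theta N\,\ell_k^-(X)\bigl(\Theta_k(X)-\Theta_k(X_1)\bigr)+O(\|X\|).
\]
Blocks $1,\dots,q$ are active. If $X$ satisfies them, Proposition~\ref{prop:global} and (ii) give $|\Theta(X)-\Theta(X_1)|=O(1/N)$. By (ii) again, for large $N$ the point $x$ lies in a ball $B'$ that does not depend on $N$. We may assume that $B'\supset B$, and we take $N$ so large that $X_1+B'/N\subset U$.

\paragraph{End of the proof.}
It remains to find the $x\in B'$ that satisfy all the active blocks. By (c) and~\eqref{eq:E}, the entry fences of block $0$ impose two inequalities $f_1>0$ and $f_2>0$. Each $f_j$ equals $P_0$ plus a constant plus $o(1)$, and the smaller of the two constants is $\beta_0$. So for large $N$, the function $f=\min(f_1,f_2)$ has the sign of $P$ on $B'\setminus\operatorname{int}V$ and is strictly monotone along the fibers of $V$. Its zero set is the graph of a continuous function over $\partial D$. Thus $\{f>0\}=H(\operatorname{int}D)$ for a homeomorphism $H$ that slides points along the fibers of $V$ and is the identity elsewhere.

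This set lies in $B$. There the exit fences of block $0$ and all the fences of the other blocks impose nothing, by the choice of $\theta$ and $\eta$. Hence the set of all metrics that satisfy the active blocks is $X_1+\frac1NH(\operatorname{int}D)$. It is nonempty and contained in $U$, so it equals $\Omega$. By Proposition~\ref{prop:local}, it is the realization space of a generic curve. \qed

\section{Detecting and listing hyperbolic configurations}\label{sec:algorithms}
\subsection{Proof of Theorem~\ref{th:algorithm}}
\paragraph{Describing the metrics.}
Reduce the surface to a system of $2g$ loops with a single face. Each edge of the input becomes a word of length $O(g)$ in these loops. Refine the system into a simplicial triangulation with $O(g)$ vertices. Our unknowns are a matrix of $\mathrm{SO}^+(2,1)$ for each loop, subject to the surface relation, and a point of the hyperboloid for each vertex. These $O(g)$ real numbers define an equivariant geodesic drawing of the lifted triangulation.

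We require that all the faces be positively oriented and that they wind once around each vertex. This is a Boolean combination of sign conditions on polynomially many determinants. It makes the drawing a local homeomorphism, so that it defines a hyperbolic metric with the given holonomy. Every hyperbolic metric arises in this way, because a simplicial triangulation of a hyperbolic surface is isotopic to a geodesic one~\cite{CdV}.

\paragraph{Listing the triangles.}
By~\cite{DL}, we can test in polynomial time whether a curve is primitive, and compute a homotopic generic curve $c$ with the minimal number $k=O(n^2)$ of crossings. A contractible or nonprimitive class has no hyperbolic configuration. For the decision problem we reject the input if it has more than $k$ crossings, and otherwise take it as $c$.

Let $w\in\Gamma$ represent $c$, and let $L$ be the corresponding lift. Following $c$ once, we read words $f_1,\dots,f_{2k}$ of polynomial length such that $L$ meets the lifts $w^jf_iL$ in the lexicographic order of $(j,i)$.

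Let $M$ and $M'$ be lifts crossing $L$. Then $w^jM$ crosses $M'$ for at most $2k$ values of $j$. Indeed, in any hyperbolic metric the cosine of their angle has the form $a+be^{j\ell_w}+b'e^{-j\ell_w}$ with $bb'\ne0$. It takes each value at most twice, and the geodesic has at most $k$ crossing angles.

If $(L,M,M')$ is a triangle of lifts of $c$, each $w^jM$ that meets $L$ between $M$ and $M'$ must cross $M$ or $M'$. So there are at most $4k$ such lifts. Every triangle is therefore a translate of some $(L,f_iL,w^jf_{i'}L)$ with $0\le j\le4k+1$.

\paragraph{The algorithm.}
A normal vector to the axis of $w$ can be read linearly from the difference of the matrices of $w$ and $w\inv$. The orientation of each listed triangle is thus given by the sign of a determinant, which is a polynomial of degree $n^{O(1)}$ in our unknowns.

For $s$ integer polynomials of degree at most $\Delta$ and bit size $\tau$ in $v$ variables, one can compute an algebraic point in every realizable sign condition in $\tau^{O(1)}(s\Delta)^{O(v)}$ time~\cite[Ch.~13]{BPR}. Here this is $n^{O(g)}$. We keep the points that define a metric in which no triangle is concurrent, and compute the orientations of the triangles at each of them. By Lemma~\ref{lem:triangles}, this lists all the hyperbolic configurations, each described by its orientations and by a realizing metric. Comparing the list with the orientations of $c$ solves the decision problem.

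Introducing a new variable for each intermediate product turns the conditions on the metric and on the orientations into an existential formula of polynomial size. So the decision problem is in $\exists\R$.

\paragraph{Hardness.}
Consider an arrangement of $k\ge3$ arcs in a disk, with endpoints on the boundary, crossing pairwise once and without triple points. Deciding whether it is stretchable is $\exists\R$-hard~\cite{Mn,Sho}. Orient and number the arcs. Attach a band from the end of each arc to the start of the next one, cyclically, so that the resulting surface $\Sigma$ is orientable. The arcs and the cores of the bands form one generic curve $c$. Gluing a one-holed torus to each boundary component of $\Sigma$ gives a closed surface.

If $c$ is hyperbolic, consider the $k$ lifts that pass through one lift of the disk. In the Klein model, the corresponding geodesics stretch the arrangement.

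Conversely, take a stretching with all its crossings inside the Klein disk. Near each end of each line, remove a small half-plane bounded by a perpendicular to that line. We take these half-planes with disjoint closures and disjoint from the other lines. Glue the perpendiculars isometrically in pairs as the bands prescribe, matching their feet. We get a complete hyperbolic metric on the interior of $\Sigma$ in which $c$ is a closed geodesic and every end is a funnel. The funnels are disjoint from $c$. Replacing them by hyperbolic one-holed tori with the same boundary lengths shows that $c$ is hyperbolic. \qed

\subsection{Proof of Corollary~\ref{cor:homotopy}}
A finite complex of dimension at most $3g-4$ embeds in $\R^{6g-6}$. We apply Theorem~\ref{th:universality} to a smooth regular neighborhood of it. In particular, every finitely presented group $G$ is the fundamental group of a connected realization space.

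Such a curve can be found from a presentation of $G$. Indeed, for any $c$ the previous section describes $\Real(c)$ as an explicit semialgebraic set, once we normalize the holonomy and eliminate the other variables. So we can triangulate $\Real(c)$~\cite[Ch.~5]{BPR}, test whether it is connected, and compute a presentation of its fundamental group. We enumerate curves and sequences of Tietze transformations until we obtain the given presentation of $G$. A test for simple connectivity would then decide whether $G$ is trivial, which is impossible~\cite{Rab}. \qed

\section{Concluding remarks}
Theorem~\ref{th:universality} prescribes the shape and the approximate location of a realization space, but not its size: our spaces are very small. We also did not bound the length of the curve in terms of $D$, since the skeleton depends on the degree of the polynomial in a way that we did not track. For the same reason, the construction gives no lower bound for the decision problem. We do not know whether the running time $n^{O(g)}$ of Theorem~\ref{th:algorithm} can be replaced by $f(g)\,n^{O(1)}$.

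We have treated only closed oriented surfaces. We expect the same method to work for surfaces with boundary and for nonorientable surfaces, but we have not checked this.

The smallness of our spaces comes from the skeleton, which we know to be free of triple points only near the base metric. This leaves a natural question. \textit{Given a compact set $K\subset\T$ and a neighborhood $U$ of $K$, is there always a curve $c$ with $K\subset\Real(c)\subset U$?}

\end{document}
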